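\documentclass{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newcommand{\cx}{{\mathbb C}}
\newcommand{\oP}{{\mathbb P}}
\newcommand{\oR}{{\mathbb R}}
\newcommand{\oZ}{{\mathbb Z}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Rat}{\operatorname{Rat}}
\newcommand{\ol}{\overline}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Real rational curves in twistor spaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bielawski and Zhang on real rational curves in the twistor space of a hyperk\"ahler $4$-manifold, in which the signature of the metric is found by counting dimensions. The original statement needs corrections, and we show by examples that each of them is necessary.
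\end{abstract}

\maketitle
\thispagestyle{empty}

Let $M$ be a hyperk\"ahler $4$-manifold and $\pi:Z\to\oP^1$ its twistor space, with real structure $\sigma$ and vertical tangent bundle $T_F=\Ker d\pi$. Points of $M$ give real (i.e.\ $\sigma$-invariant) curves in $Z$ of degree $1$ over $\oP^1$. Bielawski \cite{Sigma} showed that the real curves of any degree $d$ whose normal sheaf $N$ satisfies $H^\ast(N\otimes\pi^\ast\sO(-2))=0$ form a pseudo-hyperk\"ahler manifold of dimension $4d$. Let $M_d$ be its open subset of smooth rational curves. For these the condition reads $N\simeq\sO(2d-1)^{\oplus2}$. Bielawski and Peternell \cite{BP} studied $M_d$ for $M=\oR^4$ and found the signature $(8,4)$ when $d=3$. The general case is the subject of the main theorem of Bielawski and Zhang \cite[Thm.~A]{BZ}.

Following \cite{BZ}, let $\rho:M_d\to\oR\oP^{2d-2}$ send a curve $C$ to the branch divisor of $\pi|_C$, and let $U\subset M_d$ be the set where $T_F|_C\simeq\sO(d)^{\oplus2}$. Write $M_d^\circ$ for the set of curves with $2d-2$ distinct branch points. We prove their theorem in the following form.

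\begin{mtheorem}\label{main}
Let $M$ be a hyperk\"ahler $4$-manifold and $d$ an odd number with $M_d\neq\emptyset$.
\begin{itemize}
\item[(i)] On each connected component of $M_d$ the metric has, up to an overall sign, signature $(2d+2,2d-2)$.
\item[(ii)] The map $\rho$ is a submersion on the open dense set $M_d^\circ$, and all its nonempty fibres are submanifolds of dimension $2d+2$. The set $U$ is open, and dense in every component of $M_d$ which it meets. Each fibre of $\rho|_U$ has a natural $d$-hypercomplex structure (for fibres outside $M_d^\circ$, on a finite unramified cover).
\end{itemize}
\end{mtheorem}

As in \cite{BZ}, part (ii) needs only a hypercomplex structure on $M$. The statement printed in \cite{BZ} lacks four of the qualifications above. We do not prove it in that literal form, because it is false:
\begin{itemize}
\item Both signatures $(8,4)$ and $(4,8)$ can occur on the same $M_3$ (\S\ref{ex-sign}).
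\item For $M=\oR^4$, neither $\rho$ nor any other map $M_3\to\oR\oP^4$ invariant under triholomorphic isometries is a submersion everywhere (\S\ref{ex-sub}).
\item For the same $M$, one of the fibres of $\rho|_U$ has no invariant $3$-hypercomplex structure until we pass to a cover (\S\ref{ex-sub}).
\item For every odd $d\geq3$ there is an $M$ for which $U$ is not dense in $M_d$ (\S\ref{ex-dense}).
\end{itemize}

The main simplification is in (i). The proof in \cite{BZ}, the only one we know of, rewrites the symplectic form by Serre duality, turns it into a contour integral by a residue calculation, and evaluates the integral after deforming to a special rational map. We use none of these steps. Multiplication by a coordinate on the curve reverses the sign of the metric on a subspace of real codimension at most $4$. So the positive and negative indices differ by at most $4$, and parity does the rest. In (ii) we keep two ideas of \cite{BZ}: the bound on the splitting type of $T_F|_C$, and the description of the fibres by lifts of a fixed rational map. By parametrising the curves from the start we need only one exact sequence.

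Section \ref{back} recalls the definition of the metric. The map $\rho$ is treated in \S\ref{rat}, and the $d$-hypercomplex structures and the signature in \S\ref{real}. The proof of (i), in \S\ref{sign}, depends only on \S\ref{back}. The counterexamples are in \S\ref{ex}; they play no part in the proof.

\section{Spaces of curves and their metric\label{back}}

The antipodal map $t\mapsto-1/\bar t$ is also denoted by $\sigma$, and maps commuting with $\sigma$ are called real. The real M\"obius transformations form the group $SO(3)$. We write $\sO(k)$ for the line bundle of degree $k$ on a rational curve, and $N(k)$ for $N\otimes\pi^\ast\sO(k)$. Since $\sigma$ has no fixed points on $Z$, every $C\in M_d$ has a real parametrisation $\oP^1\to C$, unique up to $SO(3)$.

We use Kodaira's theorem \cite{Kod}: near a compact complex submanifold with $H^1(N)=0$, the compact submanifolds form a complex manifold with tangent space $H^0(N)$. Applied to graphs, it says that the holomorphic maps $f:\oP^1\to Y$ with $H^1(f^\ast TY)=0$ form a complex manifold with tangent spaces $H^0(f^\ast TY)$. In both cases the real objects form a real-analytic submanifold, and these spaces are its complexified tangent spaces.

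Next we recall the twistor construction \cite[Thm.~3.3 and (3.103)]{HKLR}. Let $Y\to\oP^1$ be a holomorphic submersion with a real structure covering $\sigma$ and a compatible $\sO(2)$-valued symplectic form $\omega$ along the fibres. Its real sections with normal bundle $\nu\simeq\bigoplus\sO(1)$ form a pseudo-hyperk\"ahler manifold, whose twistor space maps locally biholomorphically to $Y$ by evaluation. The real structure lifts to an antilinear map of $\nu(-1)$ with square $-1$; let $j$ be its action on sections. The real tangent space is identified with $H^0(\nu(-1))$, and the metric is the quadratic form $-2\omega(e,je)$, evaluated over any point of $\oP^1$.

The metric of $M_d$ is defined in \cite[\S3]{Sigma} by taking for $Y$ the fibrewise Hilbert scheme of $d$ points of $Z$. A curve $C$ gives the section $\zeta\mapsto C_\zeta=C\cap\pi^{-1}(\zeta)$, with $\nu=\pi_\ast N$. At $d$ distinct points the symplectic form of the Hilbert scheme is the sum of $d$ copies of the form $\omega$ of $Z$. Thus $T_CM_d$ is the real vector space underlying $E=H^0(C,N(-1))$, and the metric is
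\begin{equation}\label{metric}
g(e)=-2\sum_{c\in C_\zeta}\omega\bigl(e(c),(je)(c)\bigr).
\end{equation}
Here $\zeta$ is any regular value of $\pi|_C$, so that $N=T_F$ at the points of $C_\zeta$.

\section{Parametrised rational curves\label{rat}}

\subsection{Real covers of $\oP^1$}
Let $\Rat_d$ be the connected complex manifold of rational maps of degree $d$, and $R$ its real locus, of dimension $2d+1$. Let $\beta:R\to\oR\oP^{2d-2}$ send a map to its branch divisor, and let $R^\circ$ be the set where this divisor is reduced. The group $SO(3)$ acts on $R$ by reparametrisation. The stabiliser $\Gamma_\phi$ of $\phi$ consists of deck transformations, so it is finite. The following facts are real versions of classical ones \cite{Hur}.

\begin{lemma}\label{covers}
\begin{itemize}
\item[(a)] $R^\circ$ is open and dense in $R$. On it $\beta$ is a submersion and $\Gamma_\phi$ is trivial.
\item[(b)] Every fibre of $\beta$ is a finite union of $SO(3)$-orbits.
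\end{itemize}
\end{lemma}

\begin{proof}
(a) Rational maps with $2d-2$ distinct branch points exist: take the monodromy $(12),(12),\dots,(1d),(1d)$. The remaining maps therefore form a proper analytic subset of $\Rat_d$, which cannot contain an open piece of the real locus. Let $\phi\in R^\circ$ have ramification points $t_i$. As $d\phi(t_i)=0$, a variation $\dot\phi\in H^0(\phi^\ast T\oP^1)=H^0(\sO(2d))$ moves the branch point $\phi(t_i)$ with velocity $\dot\phi(t_i)$. These $2d-2$ values can be prescribed freely, so $d\beta$ is onto. A deck transformation fixes every $t_i$, hence is trivial if $d\geq3$; for $d=1$ it is trivial in any case.

(b) A real map with branch set $B$ descends to a $d$-sheeted covering of $(\oP^1\setminus B)/\sigma$. This covering determines the map up to $SO(3)$, by pulling back to $\oP^1\setminus B$ and filling in the punctures. There are finitely many such coverings, because the fundamental group is finitely generated.
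\end{proof}

\subsection{The map $\rho$ and its fibres\label{fibres}}
Let $P$ be the space of real parametrisations $f:\oP^1\to Z$ of curves in $M_d$. It is a principal $SO(3)$-bundle over $M_d$. The map
$$\Phi:P\longrightarrow R,\qquad f\longmapsto\pi\circ f,$$
is equivariant, and $\rho$ is induced by $\beta\circ\Phi$.

\begin{lemma}\label{subm}
For $f\in P$ the bundle $f^\ast T_F$ has degree $2d$. The map $\Phi$ is a submersion, and its fibres $P_\phi=\Phi^{-1}(\phi)$ satisfy $T^\cx_fP_\phi=H^0(f^\ast T_F)$.
\end{lemma}

\begin{proof}
In the exact sequence
$$0\longrightarrow f^\ast T_F\longrightarrow f^\ast TZ\longrightarrow\phi^\ast T\oP^1\longrightarrow0$$
the middle term has degree $2+\deg N=4d$, so the first has degree $2d$. The projection $f^\ast T_F\to N\simeq\sO(2d-1)^{\oplus2}$ is generically an isomorphism. Hence both summands of $f^\ast T_F$ have degree at most $2d-1$, and therefore at least $1$. It follows that $H^1(f^\ast T_F)=H^1(f^\ast TZ)=0$, and that $d\Phi:H^0(f^\ast TZ)\to H^0(\phi^\ast T\oP^1)$ is onto with kernel $H^0(f^\ast T_F)$.
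\end{proof}

The first sentence of Theorem \ref{main}(ii) follows. Indeed, submersions are open maps, so by Lemma \ref{covers}(a) the set $M_d^\circ=\Phi^{-1}(R^\circ)/SO(3)$ is open and dense, and $\rho$ is a submersion on it. By Lemma \ref{covers}(b), any fibre of $\rho$ is a finite disjoint union of closed submanifolds
\begin{equation}\label{piece}
\Phi^{-1}\bigl(\phi\cdot SO(3)\bigr)/SO(3)=P_\phi/\Gamma_\phi
\end{equation}
of dimension $(4d+3)-(2d+1)=2d+2$. The finite group $\Gamma_\phi$ acts freely on $P_\phi$, and it is trivial for the fibres in $M_d^\circ$.

\section{Real geometry\label{real}}

We recall the following notion \cite{DM,BiTAMS}. Identify $\cx^{d+1}$ with $H^0(\oP^1,\sO(d))$, which has a standard quaternionic structure since $d$ is odd. Let $K_t$ be the hyperplane of sections vanishing at $t\in\oP^1$. It is the sum of all weight spaces but the lowest for the Borel subgroup fixing $t$.

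\begin{definition}
A {\em $d$-hypercomplex structure} on a manifold $X$ consists of a quaternionic vector bundle $F$ and an isomorphism $T^\cx X\simeq F\otimes\cx^{d+1}$, such that complex conjugation is the product of the two quaternionic structures and every subbundle $F\otimes K_t$ is involutive.
\end{definition}

In view of \eqref{piece}, the next proposition completes the proof of Theorem \ref{main}(ii). The construction in it is that of \cite[\S2]{BiTAMS}.

\begin{proposition}
The set $U$ is open, and dense in each component of $M_d$ which it meets. The part of $P_\phi$ lying over $U$ has a natural $d$-hypercomplex structure.
\end{proposition}

\begin{proof}
Put $F_f=H^0(f^\ast T_F\otimes\sO(-d))$. Since $f^\ast T_F$ has degree $2d$, the map $f$ lies over $M_d\setminus U$ exactly when $H^0(f^\ast T_F\otimes\sO(-d-1))\neq0$. In a holomorphic family of bundles on $\oP^1$ the locus $h^0>0$ is a closed analytic subset \cite[Ch.~10, \S5]{GR}. So $M_d\setminus U$ is a closed real-analytic subset, which proves the first claim.

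Over $U$ the spaces $F_f$ form a bundle of rank $2$, and multiplication gives an isomorphism
$$F_f\otimes H^0(\sO(d))\simeq H^0(f^\ast T_F)=T^\cx_fP_\phi.$$
The real structure of $f^\ast T_F$ and the quaternionic structure of $\sO(-d)$ make $F$ quaternionic, with the required compatibility. The subbundle $F\otimes K_t$ consists of the variations of $f$ which vanish at $t$. It is the common kernel of the differentials of the functions $f\mapsto w(f(t))$, with $w$ a local holomorphic function on $Z$. Hence it is involutive.
\end{proof}

Another choice of $\phi$ in its orbit only rotates the factor $\cx^{d+1}$. The form $\omega$ has not been used in the proof of (ii), so $M$ may be merely hypercomplex there.

\subsection{The signature\label{sign}}
We prove Theorem \ref{main}(i). Let $C\in M_d$. A pseudo-hyperk\"ahler tangent space is an orthogonal sum of definite quaternionic lines, so $g$ has signature $(4a,4b)$ on $E$, with $a+b=d$.

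A real parametrisation gives a coordinate $t$ on $C$ with $\ol{t\circ\sigma}=-1/t$. Let $A\subset E$ consist of the sections vanishing at $t=\infty$. As $N$ has rank $2$, the real codimension of $A$ is at most $4$. If $e\in A$, then $te\in E$, and $j(te)=-t^{-1}je$ because $j$ is antilinear and covers $\sigma$. Choose $\zeta$ in \eqref{metric} so that $t\neq0,\infty$ on $C_\zeta$. The factors $t$ and $t^{-1}$ cancel in each term, and we get
$$g(te)=-g(e)\qquad\text{for all }e\in A.$$

A positive definite subspace of dimension $4a$ meets $A$ in dimension at least $4a-4$. Multiplication by $t$ maps this intersection isomorphically onto a negative definite subspace. Hence $b\geq a-1$, and in the same way $a\geq b-1$. Since $a+b=d$ is odd, $|a-b|=1$, that is,
$$\{4a,4b\}=\{2d+2,\,2d-2\}.$$
The signature is locally constant, so the proof is complete.\hfill$\Box$

\section{Examples: the corrections are necessary\label{ex}}

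The first two examples start from the twistor space $W=\oP^3\setminus\{z_0=z_1=0\}$ of $\oR^4$. Here
$$\pi[z]=z_1/z_0,\qquad\sigma[z]=[\bar z_1:-\bar z_0:-\bar z_3:\bar z_2],$$
and $\omega$ is a constant multiple of $dz_2\wedge dz_3$. The twisted cubic $C_0=\{[1:t^3:t:t^2]\}$ is real, lies in $W$, and has normal bundle $\sO(5)^{\oplus2}$ \cite{GS}.

\subsection{Both signs occur\label{ex-sign}}
It is remarked in \cite[\S3]{Sigma} that the signature can depend on the component. This happens for rational curves. Let $M=(\oR^4\setminus\{0\})/\pm1$, so that $Z$ is the quotient of $W\setminus\{z_2=z_3=0\}$ by $(z_2,z_3)\mapsto(-z_2,-z_3)$. The map $(z_2,z_3)\mapsto(iz_2,iz_3)$ preserves $\pi$, commutes with $\sigma$ on this quotient, and sends $\omega$ to $-\omega$. By \eqref{metric} it induces a diffeomorphism of $M_d$ taking $g$ to $-g$. Moreover $M_3\neq\emptyset$, since a translate of $C_0$ lies over an open half-space of $\oR^4$ which embeds in $M$. So $M_3$ has components of signatures $(8,4)$ and $(4,8)$.

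\subsection{Multiple branch points\label{ex-sub}}
Let $M=\oR^4$. Then $T_F\simeq\pi^\ast\sO(1)^{\oplus2}$, so $U=M_3$. The circle acts by the triholomorphic isometries $\operatorname{diag}(1,1,\lambda,\lambda^{-1})$, and $\rho$ is invariant. The curve $C_0$ lies on the quadric $z_2^2=z_0z_3$, and $\lambda C_0$ does so only if $\lambda^3=1$. Thus the stabiliser of $C_0$ is $\oZ_3$, acting on it by $t\mapsto\lambda t$.

Twisted cubics form a single $PGL(4,\cx)$-orbit, so $T^\cx_{C_0}M_3=\mathfrak{sl}_4/\mathfrak{sl}_2$. The $\oZ_3$-fixed subspace has dimension $5-1=4$ and contains the tangent line to the circle orbit. The differential of a circle-invariant map factors through the averaging projection onto this subspace, and it kills that line. Its rank at $C_0$ is therefore at most $3$, and no invariant map $M_3\to\oR\oP^4$ is a submersion. (In \cite[\S2.1]{BZ} deformations of a cover are identified with those of its branch divisor. This is valid for reduced branch divisors, but fails here.)

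The complexified tangent space to the fibre of $\rho$ at $C_0$ consists of the pairs $(\dot z_2,\dot z_3)$ of polynomials of degree at most $3$. Its $\oZ_3$-fixed subspace is spanned by $(t,0)$ and $(0,t^2)$. If the fibre itself had a circle-invariant $3$-hypercomplex structure, then $\oZ_3$ would act on $F\otimes\cx^4$ through $F$, and the dimension of this subspace would be divisible by $4$. So the cover in Theorem \ref{main}(ii) is needed.

\subsection{A component which misses $U$\label{ex-dense}}
Let $d\geq3$ be odd and $\phi(t)=t^d$. We first construct a curve, and then build a twistor space around it. The use of a cotangent bundle as a complexification is borrowed from Feix \cite{Feix}.

\smallskip
{\em The curve.} View $\oP^1$ as the unit sphere in $\oR^3$. Sending $v\in\oR^3$ to the rotation field $X_v$ identifies $\cx^3$ with $H^0(T\oP^1)$. For a unit vector $v$, the field $X_v$ has simple zeros at $\pm v$, and its derivative at $v$ is a constant $\kappa\neq0$ independent of $v$.

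Let $dA$ be the round area form. The $\oR^3$-valued form $\phi\,dA$ is invariant under the orientation-reversing map $\sigma$, so its integral is zero. Hence $\phi\,dA=d\theta$ for a unique $\cx^3$-valued $(1,0)$-form $\theta$. This form is real-analytic, and $\sigma^\ast\theta=\bar\theta$ by uniqueness.

Let $Y$ be the total space of the line bundle $T^\ast\oP^1\boxtimes T\oP^1$ over $\oP^1\times\oP^1$, with coordinates $(t,\zeta,y)$ for the point $y\,dt\otimes\partial_\zeta$. Give it the projection $\pi=\zeta$, the fibrewise symplectic form $\omega=dy\wedge dt\otimes\partial_\zeta$, and the compatible real structure induced by $\sigma\times\sigma$. Then $\theta$ is a section $y=\theta(t,\zeta)$ of this line bundle, holomorphic in $\zeta$. Its graph $S$ is $\sigma$-invariant, and
\begin{equation}\label{theta}
\omega|_S=\theta_{\bar t}\,d\bar t\wedge dt\otimes\partial_\zeta=dA\otimes X_{\phi(t)}(\zeta).
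\end{equation}
In particular $\theta_{\bar t}(t,\cdot)$ has simple zeros at $\pm\phi(t)$ and no others. So $C=S\cap\{\zeta=\phi(t)\}$ is a real holomorphic rational curve of degree $d$. Projecting it onto the graph of $\phi$, whose normal bundle is $\phi^\ast T\oP^1$, we get
$$0\longrightarrow T^\ast C\longrightarrow N(-2)\longrightarrow\sO_C\longrightarrow0.$$
The section $1$ has the smooth lift $(\partial_\zeta+\theta_\zeta\partial_y)\otimes d\zeta$. By \eqref{theta}, its $\bar\partial$ is $\theta_{\zeta\bar t}\,d\bar t\wedge dt=\kappa\,dA$, which has nonzero integral. So the connecting map $H^0(\sO_C)\to H^1(T^\ast C)$ is an isomorphism, and $H^\ast(N(-2))=0$.

On every curve $C'$ close to $C$ the function $t$ has degree $1$, so $dt$ maps $T_F|_{C'}$ onto $\sO(2)$. As $d\geq3$, this rules out $T_F|_{C'}\simeq\sO(d)^{\oplus2}$. It remains to embed a neighbourhood of $C$ in the twistor space of a hyperk\"ahler $4$-manifold, compatibly with $\pi$ and $\sigma$.

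\smallskip
{\em The twistor space.} On $S$ put $\mu=\langle\phi(t),\zeta\rangle$ and $\iota(t,\zeta)=(\sigma t,\zeta)$. The involution $\iota$ is free, commutes with $\sigma$, preserves \eqref{theta}, and changes the sign of $\mu$. Along the compact hypersurface $H=\{\mu=0\}$ of $S$ we have $\theta_{\bar t}\neq0$. Replace $\bar t$ by an independent variable $s$ in the equation $y=\theta$. Then $(t,s,\zeta)$ identifies a neighbourhood of $H$ in $Y$ with an open subset of $(\oP^1)^3$, in which $S=\{s=\bar t\}$. So $\iota$ extends near $H$ to the free holomorphic involution $(t,s,\zeta)\mapsto(-1/s,-1/t,\zeta)$. By the identity theorem the extension preserves $\omega$ and commutes with $\sigma$.

Extend $\mu$ to a smooth $\sigma$-invariant function near $S$, with $\mu\circ\iota=-\mu$ near $H$. Let $V$ be a thin $\sigma$-invariant tubular neighbourhood of $S$ which is $\iota$-invariant near $H$. Form $Y'$ from $V\cap\{\mu\geq0\}$ by identifying each boundary point with its image under $\iota$. Near the seam $Y'$ is the quotient of $V\cap\{|\mu|<\epsilon\}$ by $\iota$. Thus $Y'$ is a complex manifold which inherits $\pi$, $\sigma$ and $\omega$. It contains a neighbourhood of $C$, since $\mu=1$ on $C$.

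For each $t$, the two hemispheres of $S\cap\{\mu\geq0\}$ lying over $t$ and over $\sigma t$ join to form a real holomorphic section $\ell_t=\ell_{\sigma t}$ of $Y'$. On the first hemisphere its normal fields $\partial\ell_t/\partial t$ and $\partial\ell_t/\partial\bar t$ are
$$\partial_t+\theta_t\,\partial_y\qquad\text{and}\qquad\theta_{\bar t}\,\partial_y.$$
On the second they exchange roles, because $\sigma$ is antiholomorphic. Each field therefore has a single simple zero, and they generate complementary line subbundles. So $\ell_t$ has normal bundle $\sO(1)^{\oplus2}$.

Apply the twistor construction of \S\ref{back} to $Y'$, and let $M$ be the component containing the sections $\ell_t$. Its metric is definite, as $\dim M=4$, and we make it positive by changing the sign of $\omega$ if necessary. Its twistor space $Z=M\times\oP^1$ maps locally biholomorphically to $Y'$, and $C$ lifts to the real curve $t\mapsto(\ell_t,\phi(t))$. The lift and $C$ have isomorphic neighbourhoods. Hence the lift is a point of $M_d$ with a neighbourhood disjoint from $U$. By Theorem \ref{main}(ii), its whole component misses $U$.

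\end{document}
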